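\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{assumption}{Assumptions}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of Strauss-type blowup\\[3pt]
for semilinear wave equations\\[5pt]
with time-dependent speed of propagation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
A short proof is given of the lifespan estimates of
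Sobajima--Tsutaya--Wakasugi \cite{STW} for the equation
$\pa_t^2u-a(t)^2\Delta u+b(t)\pa_tu=|u|^p$ with integrable damping.
The Liouville--Green approximation, and the special solution built from it,
are replaced by the inequality $(y')^2+a^2y^2\geq 2ayy'$ for a weighted
average $y$ of $u$. The proof also needs less: the five asymptotic
conditions on the coefficients in \cite{STW} are reduced to an upper bound
for $(1/a)'$.}
\end{quote}

\section{Introduction}

This paper is concerned with the lifespan of solutions to
\begin{equation}\label{eq:P}
\begin{cases}
\pa_t^2u-a(t)^2\Delta u+b(t)\pa_tu=|u|^p&\text{in}\ \R^N\times(0,T),\\
(u,\pa_tu)(0)=(\ep f,\ep g)&\text{in}\ \R^N,
\end{cases}
\end{equation}
where $N\geq1$, $p>1$, and $\ep>0$ is small. The speed $a$ is positive, and
the damping coefficient $b$ is nonnegative and integrable. Time-dependent
speeds occur in generalized Tricomi equations and in wave equations on
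Friedmann--Lema\^{i}tre--Robertson--Walker (FLRW) spacetimes. Our purpose is
to derive the Strauss-type blowup for \eqref{eq:P} without any asymptotic
theory of ordinary differential equations. Throughout we write
\[
A(t)=\int_0^ta(r)\,dr,\qquad B(t)=\int_0^tb(r)\,dr,\qquad p'=\frac{p}{p-1}.
\]

For $a\equiv1$, $b\equiv0$ and $N\geq2$, small data blowup and global
existence are separated by the Strauss exponent $p_{\rm S}(N)$, the positive
root of $2+(N+1)p-(N-1)p^2=0$ (see John \cite{John}, Sideris \cite{Sideris},
Georgiev--Lindblad--Sogge \cite{GLS} and Yordanov--Zhang \cite{YZ}).
For $a\equiv1$ and integrable damping, blowup was shown by Lai--Takamura
\cite{LT} when $p<p_{\rm S}(N)$ and by Wakasa--Yordanov \cite{WY} when
$p=p_{\rm S}(N)$. Certain dampings which just fail to be integrable are
treated by Nascimento--Palmieri \cite{NP}.

For speeds of power type $t^\alpha$, the relevant polynomial becomes
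\begin{equation}\label{eq:gamma}
\gamma(N,\alpha;p)=2+\Big(N+1-\frac{3\alpha}{1+\alpha}\Big)p
-\Big(N-1+\frac{\alpha}{1+\alpha}\Big)p^2.
\end{equation}
It was found for generalized Tricomi equations by He--Witt--Yin \cite{HWY},
whose blowup proof uses modified Bessel functions. For the FLRW model we
refer to Tsutaya--Wakasugi \cite{TW}.

General speeds were treated by Sobajima--Tsutaya--Wakasugi
\cite[Theorem 1.2]{STW}. They proved a first lifespan estimate for
$0<a\in C^2$ and $0\leq b\in C^1\cap L^1$, and a second one, of Strauss type,
under the additional conditions
\begin{equation}\label{eq:STW}
\begin{gathered}
(a^{-1})'',\ (a^{-1}b)'\in L^1((0,\infty)),\qquad
(a^{-\frac12})'\in L^2((0,\infty)),\\
(a^{-1})'(t)\to0,\quad (a^{-1}b)(t)\to0\quad\text{as}\ t\to\infty.
\end{gathered}
\end{equation}
These conditions allow the Liouville--Green approximation to take the place
of Bessel functions. We prove both estimates under the following weaker
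hypotheses.

\begin{assumption}\leavevmode
\begin{itemize}
\item[\bf(H1)] $0<a\in C^1([0,\infty))$ and
$0\leq b\in C([0,\infty))\cap L^1((0,\infty))$.
\item[\bf(H2)] $\sup_{t\geq0}(a^{-1})'(t)<\infty$.
\end{itemize}
\end{assumption}

The exponent, the data and the notion of solution are as in \cite{STW}.
Thus we always suppose that
\begin{equation}\label{eq:p}
1<p<\infty\quad(N\leq4),\qquad 1<p\leq\frac{N-2}{N-4}\quad(N\geq5),
\end{equation}
and that $(f,g)\in H^2(\R^N)\times H^1(\R^N)$ satisfies
\begin{equation}\label{eq:data}
f,g\geq0,\qquad f+g\not\equiv0,\qquad \supp f\cup\supp g\subset\{|x|\leq r_0\}
\end{equation}
for some $r_0>0$. We put $M_f=\int_{\R^N}f\,dx$ and $M_g=\int_{\R^N}g\,dx$.

\begin{definition}
By a {\it strong solution} in $(0,T)$ we mean a function
\[
u\in C([0,T);H^2\cap L^{2p})\cap C^1([0,T);H^1)\cap C^2([0,T);L^2)
\]
which satisfies \eqref{eq:P} in $L^2(\R^N)$. The {\it lifespan} $T_\ep$ is the
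supremum of those $T$ for which such a solution exists.
\end{definition}

The next proposition is standard local theory. A proof is included in the
Appendix.

\begin{proposition}\label{prop:local}
Assume {\bf(H1)}, \eqref{eq:p} and \eqref{eq:data}. Then $T_\ep\to\infty$ as
$\ep\to0$. The strong solution is unique, and
\begin{equation}\label{eq:supp}
\supp u(t)\subset\{|x|\leq r_0+A(t)\},\qquad 0\leq t<T_\ep.
\end{equation}
\end{proposition}

The main result reads as follows.

\begin{theorem}\label{thm:main}
Assume {\bf(H1)}, \eqref{eq:p} and \eqref{eq:data}. There exist $\ep_0,C>0$
such that for every $\ep\in(0,\ep_0]$ one has $T_\ep>4$, and for every finite
$R\in[4,T_\ep]$,
\begin{equation}\label{eq:main1}
M_g\ep+M_f^p\ep^p\leq CR^{-\frac{p+1}{p-1}}A(R)^N.
\end{equation}
If {\bf(H2)} holds as well, then for the same $\ep$ and $R$,
\begin{equation}\label{eq:main2}
\ep\leq CR^{-\frac{p^2+1}{p(p-1)}}A(R)^{\frac Np}
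\left(\int_{R/4}^{R/2}a(t)^{\frac{p'}{2}}[1+A(t)]^{N-1-\frac{N-1}{2}p'}\,dt
\right)^{\frac1{p'}}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.2]{STW}. Indeed, under
\eqref{eq:STW} the continuous function $(a^{-1})'$ tends to $0$, so {\bf(H2)}
holds. It remains to take $R=T_\ep$ and to enlarge the interval of integration
to $(0,T_\ep)$. If $T_\ep=\infty$, the estimates hold for all $R\geq4$. In
particular, $T_\ep$ is finite whenever one of the right-hand sides tends to
$0$ as $R\to\infty$.
\end{remark}

For speeds comparable to a power of $t$ the bound is explicit.

\begin{corollary}\label{cor}
Assume {\bf(H1)}, {\bf(H2)}, \eqref{eq:p} and \eqref{eq:data}. Suppose that
$K^{-1}\leq(1+t)^{-\alpha}a(t)\leq K$ for all $t\geq 0$, where $\alpha>-1$ and
$K\geq1$. If $\gamma(N,\alpha;p)>0$, then
\[
T_\ep\leq C\ep^{-\frac{2p(p-1)}{(1+\alpha)\gamma(N,\alpha;p)}},
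\qquad \ep\in(0,\ep_0].
\]
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] For such speeds, {\bf(H2)} means $a'(t)\geq-C(1+t)^{2\alpha}$. This
follows from the bound $|a'(t)|\leq K(1+t)^{\alpha-1}$ assumed in
\cite[Corollary 1.3]{STW}, so that result is recovered too.
\item[(ii)] Every nondecreasing speed satisfies {\bf(H2)}. So does
$a(t)=2+\sin t$, for which \eqref{eq:STW} fails. We do not claim that the
estimates are sharp for oscillating speeds.
\item[(iii)] As in \cite{STW}, the critical case $\gamma(N,\alpha;p)=0$ is not
treated.
\end{itemize}
\end{remark}

Let us describe the idea and its relation to earlier work. As in
Ikeda--Sobajima--Wakasa \cite{ISW} and in \cite{STW}, we compare an upper and a
lower bound for the space-time integral of $|u|^p$. The upper bound comes from
the average $\int u\,dx$ of Kato \cite{Kato}, the bounded multiplier $e^B$ of
Lai--Takamura \cite{LT} and the usual test function argument (see
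Mitidieri--Pohozaev \cite{MP} and Zhang \cite{Zhang}).

The difficulty lies in the lower bound, which uses the positive solution
$\phi$ of $\Delta\phi=\phi$ from Yordanov--Zhang \cite{YZ}. In \cite{STW}, a
decaying solution of $m''+bm'=a^2m$ is constructed by the Liouville--Green
approximation, two-sided bounds are proved for $m$ and $m'$, and the
conservation law associated with $m(t)\phi(x)$ is localized in time. We omit
all three steps. The average $y=\int u\phi\,dx$ itself satisfies
$y''+by'\geq a^2y$ and is nonnegative, so that
\[
(e^Byy')'\geq e^B\big((y')^2+a^2y^2\big)\geq2a\,e^Byy'.
\]
Two integrations give $y\geq c\,\ep\,a^{-1/2}e^A$, and H\"older's inequality
turns this into the required lower bound. The product $e^Bmm'$ already appears
in the proof of \cite[Lemma 3.4]{STW}, where its monotonicity fixes the signs
of $m$ and $m'$ on a compact interval. The observation made here is that the
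second inequality above yields the whole growth rate of $y$, including the
factor $a^{-1/2}$.

Section \ref{sec:prelim} contains this lower bound and the standard estimate
for $\phi$. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in
Section \ref{sec:proof}. The letters $c$ and $C$ denote positive constants which
may change from line to line and are independent of $\ep$, $t$ and $R$.

\section{Preliminaries}\label{sec:prelim}

We begin with the differential inequality. Note that {\bf(H1)} gives
$1\leq e^{B(t)}\leq C$.

\begin{lemma}\label{lem:ode}
Assume {\bf(H1)} and {\bf(H2)}. Let $1<T\leq\infty$ and let $y\in C^2([0,T))$
satisfy
\[
y''+by'\geq a^2y,\qquad y(0)\geq0,\quad y'(0)\geq0,\quad
\delta:=y(0)+y'(0)>0.
\]
Then, with $c>0$ depending only on $a$ and $b$,
\[
y(t)\geq c\,\delta\,a(t)^{-\frac12}e^{A(t)},\qquad 1\leq t<T.
\]
\end{lemma}

\begin{proof}
We have $(e^By')'\geq e^Ba^2y$, and $y(t)>0$ for small $t>0$. As long as $y$ is
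positive, $e^By'$ increases, so $y'\geq0$ and $y$ cannot return to zero. Hence
$y'\geq0$ and $y\geq y(0)$ on $[0,T)$. It follows that
\[
e^{B(t)}y'(t)\geq y'(0)+y(0)\int_0^ta(r)^2\,dr\geq c\,\delta t,
\qquad 0\leq t\leq1,
\]
and therefore $y'(1)\geq c\delta$ and $y(1)\geq c\delta$.

The function $Q=e^Byy'$ satisfies
\[
Q'=e^B(y')^2+y\,(e^By')'\geq e^B\big((y')^2+a^2y^2\big)\geq2aQ.
\]
Thus $e^{-2A}Q$ is nondecreasing, and $Q(1)\geq c\delta^2$ gives
\[
(y^2)'=2e^{-B}Q\geq c\,\delta^2e^{2A}\qquad\text{on}\ [1,T).
\]
On the other hand, by {\bf(H2)},
\[
(a^{-1}e^{2A})'=\big(2+(a^{-1})'\big)e^{2A}\leq Ce^{2A}.
\]
So if $c_0=c_0(a,b)>0$ is small enough, then $y^2-c_0\delta^2a^{-1}e^{2A}$ is
nonnegative at $t=1$ and nondecreasing on $[1,T)$. This proves the lemma.
\end{proof}

Next, set
\[
\phi(x)=e^x+e^{-x}\quad(N=1),\qquad
\phi(x)=\int_{S^{N-1}}e^{x\cdot\omega}\,dS(\omega)\quad(N\geq2),
\]
so that $\Delta\phi=\phi>0$. The following estimate is due to
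Yordanov--Zhang \cite{YZ}. We include its short proof.

\begin{lemma}\label{lem:phi}
Let $\kappa=N-1-\frac{N-1}{2}p'$. There exists $C=C(N,p)$ such that
\[
\int_{|x|\leq\rho}\phi^{p'}\,dx\leq C(1+\rho)^\kappa e^{p'\rho},\qquad\rho>0.
\]
\end{lemma}

\begin{proof}
Let $r=|x|$ and $N\geq2$. Since $\cos\theta\leq1-2\theta^2/\pi^2$ and
$\sin\theta\leq\theta$ on $[0,\pi]$,
\[
\phi(x)\leq Ce^r\int_0^\pi e^{-2r\theta^2/\pi^2}\theta^{N-2}\,d\theta
\leq C(1+r)^{-\frac{N-1}{2}}e^r.
\]
The resulting bound is obvious for $N=1$. Using polar coordinates and
$(1+\rho-s)^\kappa\leq(1+\rho)^\kappa(1+s)^{|\kappa|}$ for $0\leq s\leq\rho$,
we get
\begin{align*}
\int_{|x|\leq\rho}\phi^{p'}\,dx
&\leq C\int_0^\rho(1+r)^\kappa e^{p'r}\,dr\\
&\leq C(1+\rho)^\kappa e^{p'\rho}\int_0^\infty(1+s)^{|\kappa|}e^{-p's}\,ds.
\qedhere
\end{align*}
\end{proof}

\section{Lifespan estimates via two spatial averages}\label{sec:proof}

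By Proposition \ref{prop:local} we can fix $\ep_0>0$ such that $T_\ep>4$ for
$\ep\in(0,\ep_0]$. For such $\ep$, let $u$ be the strong solution and put
\[
U(t)=\int_{\R^N}u(t)\,dx,\qquad y(t)=\int_{\R^N}u(t)\phi\,dx.
\]
By \eqref{eq:supp}, both functions belong to $C^2([0,T_\ep))$, and integration
by parts in $x$ produces no boundary terms. Integrating the equation against
$1$ and against $\phi$, we find
\begin{equation}\label{eq:averages}
(e^BU')'=e^B\|u\|_{L^p}^p,\qquad
y''+by'=a^2y+\int_{\R^N}|u|^p\phi\,dx\geq a^2y.
\end{equation}
Since $U'(0)=\ep M_g\geq0$, the first identity gives $U'\geq0$. Together with
H\"older's inequality and \eqref{eq:supp}, this yields
\begin{equation}\label{eq:U}
0\leq\ep M_f\leq U(t)\leq C\big(r_0+A(t)\big)^{\frac N{p'}}\|u(t)\|_{L^p}.
\end{equation}

The upper bound below corresponds to \cite[Proposition 3.3]{STW}. Because
$U'\geq0$, it can be proved without adapting a cut-off function to the damping.

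\begin{proposition}\label{prop:upper}
Assume {\bf(H1)}. Then for $1\leq R<T_\ep$,
\[
\ep M_g+\int_0^{R/2}\|u(t)\|_{L^p}^p\,dt\leq CR^{-\frac{p+1}{p-1}}A(R)^N.
\]
\end{proposition}

\begin{proof}
Put $\eta(t)=1-t/R$, $k=2p'$ and $X=\ep M_g+\int_0^R\eta^k\|u\|_{L^p}^p\,dt$.
We integrate by parts twice, using $U'\geq0$ and $U(0)\geq0$:
\begin{align*}
X&\leq U'(0)+\int_0^R\eta^k(e^BU')'\,dt
=\frac kR\int_0^R\eta^{k-1}e^BU'\,dt\\
&\leq\frac CR\int_0^R\eta^{k-1}U'\,dt
\leq\frac C{R^2}\int_0^R\eta^{k-2}U\,dt.
\end{align*}
Here $k-2=k/p$, and $r_0+A(R)\leq CA(R)$ because $A(R)\geq A(1)>0$. Hence
\eqref{eq:U} and H\"older's inequality in $t$ give
\[
X\leq CR^{-2+\frac1{p'}}A(R)^{\frac N{p'}}X^{\frac1p},
\qquad\text{so that}\qquad X\leq CR^{1-2p'}A(R)^N.
\]
The assertion follows, since $2p'-1=\frac{p+1}{p-1}$ and $\eta\geq\frac12$ on
$[0,R/2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
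By continuity in $R$ we may suppose $4\leq R<T_\ep$. By \eqref{eq:U}, we have
$\ep^pM_f^p\leq C\int_0^1\|u(t)\|_{L^p}^p\,dt$. Thus Proposition
\ref{prop:upper} implies \eqref{eq:main1}, just as in \cite{STW}.

Now assume {\bf(H2)}. By \eqref{eq:data} and \eqref{eq:averages}, Lemma
\ref{lem:ode} applies to $y$ with $\delta=\ep\int_{\R^N}(f+g)\phi\,dx>0$.
Combining it with H\"older's inequality and Lemma \ref{lem:phi} for
$\rho=r_0+A(t)$, we obtain
\[
\ep\leq Ca(t)^{\frac12}e^{-A(t)}y(t)
\leq Ca(t)^{\frac12}[1+A(t)]^{\frac\kappa{p'}}\|u(t)\|_{L^p},
\qquad1\leq t<T_\ep.
\]
Integrate this over $(R/4,R/2)$. H\"older's inequality and Proposition
\ref{prop:upper} give
\[
\ep R\leq C\left(\int_{R/4}^{R/2}a(t)^{\frac{p'}2}[1+A(t)]^\kappa\,dt
\right)^{\frac1{p'}}\Big(R^{-\frac{p+1}{p-1}}A(R)^N\Big)^{\frac1p}.
\]
This is \eqref{eq:main2}, because $1+\frac{p+1}{p(p-1)}=\frac{p^2+1}{p(p-1)}$.
\end{proof}

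\begin{proof}[Proof of Corollary \ref{cor}]
For $R\geq4$ and $R/4\leq t\leq R$, the speed $a(t)$ is comparable to
$R^\alpha$, while $A(t)$ and $1+A(t)$ are comparable to $R^{1+\alpha}$. Hence
\eqref{eq:main2} gives $\ep\leq CR^{-\sigma}$ for $4\leq R<T_\ep$, where
\[
\sigma=\frac2{p-1}-\frac{1+\alpha}p-\frac{\alpha+(1+\alpha)(N-1)}2
=\frac{(1+\alpha)\gamma(N,\alpha;p)}{2p(p-1)}>0.
\]
Letting $R\to T_\ep$, we conclude that $T_\ep\leq C\ep^{-1/\sigma}$.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

For completeness we recall the routine proof of Proposition \ref{prop:local}
(compare the Appendix of \cite{STW}). Fix $S>0$ and write
$P=\pa_t^2-a^2\Delta+b\pa_t$. Constants may now depend on $S$.

In the variable $s=A(t)$ one has
$P=a^2(\pa_s^2-\Delta+\widetilde b\,\pa_s)$, where
$\widetilde b=(a'+ab)/a^2$ is continuous. Duhamel's formula for the classical
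wave equation and Picard iteration therefore give the following linear facts.
For $j\in\{0,1\}$, $(v_0,v_1)\in H^{j+1}\times H^j$ and $h\in L^1(0,S;H^j)$,
the problem $Pv=h$, $(v,\pa_tv)(0)=(v_0,v_1)$ has a unique solution in
$C([0,S];H^{j+1})\cap C^1([0,S];H^j)$, and
\begin{equation}\label{eq:linear}
\|v(t)\|_{H^{j+1}}\leq C_S\Big(\|v_0\|_{H^{j+1}}+\|v_1\|_{H^j}
+\int_0^t\|h(r)\|_{H^j}\,dr\Big).
\end{equation}
If $v_0$ and $v_1$ are supported in $\{|x|\leq r_0\}$ and $h$ is supported in
$\Gamma=\{(x,t)\,;\,|x|\leq r_0+A(t)\}$, then $v$ is supported in $\Gamma$.

For the nonlinear term, take $q=\frac{2N}{N-4}$ if $N\geq5$, and $q$ large if
$N\leq4$. Define $\ell$ by $\frac1\ell=\frac12-\frac{p-1}q$. Then
$H^2\subset L^q$, and $H^1\subset L^\ell$ by \eqref{eq:p}. Hence
\begin{equation}\label{eq:product}
\big\||v|^{p-1}z\big\|_{L^2}\leq C\|v\|_{H^2}^{p-1}\|z\|_{H^1}.
\end{equation}
In particular $H^2\subset L^{2p}$, and
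\begin{equation}\label{eq:nonlinear}
\begin{gathered}
\big\||v|^p\big\|_{H^1}\leq C\|v\|_{H^2}^p,\\
\big\||v|^p-|z|^p\big\|_{L^2}
\leq C\big(\|v\|_{H^2}+\|z\|_{H^2}\big)^{p-1}\|v-z\|_{H^1}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $D=2C_S(\|f\|_{H^2}+\|g\|_{H^1})$. The set
\[
\mathcal X=\big\{v\in C([0,S];H^1)\,;\ \|v(t)\|_{H^2}\leq D\ep
\ \text{for all}\ t\in[0,S]\big\}
\]
is closed in $C([0,S];H^1)$. For $v\in\mathcal X$, let $\Xi v$ solve
$P(\Xi v)=|v|^p$ with data $(\ep f,\ep g)$. By \eqref{eq:linear} and
\eqref{eq:nonlinear}, we have $\|\Xi v(t)\|_{H^2}\leq D\ep/2+C\ep^p$, and $\Xi$
has Lipschitz constant at most $C\ep^{p-1}$ in $C([0,S];H^1)$. For small $\ep$
it thus has a fixed point $u\in\mathcal X$. This function lies in
$C([0,S];H^2)\cap C^1([0,S];H^1)$, and the equation gives
$\pa_t^2u\in C([0,S];L^2)$. Hence $T_\ep\geq S$ for small $\ep$. As $S$ is
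arbitrary, $T_\ep\to\infty$.

Uniqueness follows from \eqref{eq:linear} with $j=0$, \eqref{eq:nonlinear} and
Gronwall's inequality.

Finally, let $u$ be a strong solution in $(0,T)$, let $S<T$, and put
$V=|u|^{p-1}\operatorname{sgn}u$, so that $Pu=Vu$. Set $z_0=0$, and let
$z_{n+1}$ solve $Pz_{n+1}=Vz_n$ with data $(\ep f,\ep g)$. By induction, each
$z_n$ is supported in $\Gamma$. By \eqref{eq:linear} and \eqref{eq:product},
\[
\|(z_{n+1}-u)(t)\|_{H^1}\leq L\int_0^t\|(z_n-u)(r)\|_{H^1}\,dr,
\qquad0\leq t\leq S,
\]
with $L$ independent of $n$. Therefore $z_n\to u$ in $C([0,S];H^1)$, which
proves \eqref{eq:supp}.
\end{proof}

\end{document}
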